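\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ga{\gamma}
\def\al{\alpha}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\pa{\partial}
\def\bB{\bar{B}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{{\mathcal E}}
\def\ms{\medskip}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{How well can one see the fundamental\\ frequency of a drum?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maz'ya and Shubin proved that the bottom of the Dirichlet spectrum of an open
set $\Om\subset\R^n$, $n\ge3$, lies between $c\,r^{-2}$ and $C\,r^{-2}$, where
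$r$ is the interior capacitary radius of $\Om$ with negligibility parameter
$\ga\in(0,1)$. We find the best constant $C$ for all $\ga$ and $n$. It is the
first eigenvalue of the spherical shell with radii $\ga^{1/(n-2)}$ and $1$.
We also show that the best constant $c$ equals
$n^2\ga\,[(1-\ga)^{-2/n}-\ga^{2/n}]$ up to absolute factors, uniformly in
$\ga$ and $n$, and that it is asymptotic to $n(n-2)\ga$ as $\ga\to0$.
The best upper constant is found in the plane and for the $p$-Laplacian as well.
\end{abstract}

\section{Main result}\label{S:main}

Let $\Om\subset\R^n$ be a non-empty open set. We assume that $n\ge3$, except
in Section \ref{SS:p}. The spectrum of the Dirichlet Laplacian in $\Om$ begins at
\begin{equation}\label{E:la}
\la(\Om)=\inf_{u\in C_0^\infty(\Om)}
\frac{\int|\nabla u|^2dx}{\int|u|^2dx}.
\end{equation}
Fix $\ga\in(0,1)$, and write $\capa$ for the Wiener capacity. A compact subset
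$F$ of a closed ball $\bB_r$ of radius $r$ is \textit{$\ga$-negligible} if
$\capa(F)\le\ga\capa(\bB_r)$. The \textit{interior capacitary radius}
$r_{\Om,\ga}$ is the supremum of the radii of the balls for which
$\bB_r\setminus\Om$ is $\ga$-negligible. Maz'ya and Shubin \cite{MS} proved that
\begin{equation}\label{E:main}
c\,r_{\Om,\ga}^{-2}\le\la(\Om)\le C\,r_{\Om,\ga}^{-2},
\end{equation}
with positive constants depending only on $\ga$ and $n$. Their $c$ is of order
$\ga/\log n$, and their $C$ grows like $(1-\ga)^{-5}$ as $\ga\to1$.

We ask for the \textit{best} constants in \eqref{E:main}, that is, for
\[
c(\ga,n)=\inf_\Om\la(\Om)\,r_{\Om,\ga}^2,\qquad
C(\ga,n)=\sup_\Om\la(\Om)\,r_{\Om,\ga}^2,
\]
where $\Om$ runs over the sets with $r_{\Om,\ga}<\infty$. Put $\nu=(n-2)/2$, and let
$j_\nu$ be the first positive zero of the Bessel function $J_\nu$, so that
$\la(B_1)=j_\nu^2$. Balls which appear in the same formula without indicated centers are
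concentric.

\begin{theorem}\label{T:main}
Let $n\ge3$ and $0<\ga<1$.

\ms\noindent
{\rm (i)} The best upper constant is
\begin{equation}\label{E:C}
C(\ga,n)=\la(B_1\setminus\bB_\rho),\qquad \rho=\ga^{1/(n-2)}.
\end{equation}
In particular, $C(\ga,3)=\pi^2(1-\ga)^{-2}$.

\ms\noindent
{\rm (ii)} Let
$\Phi(\ga,n)=(n-2)^2\ga\left[(1-\ga)^{-2/n}-\ga^{2/n}\right]$.
There is an absolute constant $A$ such that
\begin{equation}\label{E:c}
\tfrac1{15}\,\Phi(\ga,n)\le c(\ga,n)\le A\,\Phi(\ga,n).
\end{equation}

\noindent
{\rm (iii)} For every $n$ we have $\lim_{\ga\to0}c(\ga,n)/\ga=n(n-2)$. Moreover,
\begin{equation}\label{E:c-one}
\nu^2\left[(1-\ga)^{-2/n}-1\right]\le c(\ga,n)\le j_\nu^2\,(1-\ga)^{-2/n}.
\end{equation}
\end{theorem}

Part (i) shows that $C(\ga,n)\sim\pi^2(n-2)^2(1-\ga)^{-2}$ as $\ga\to1$; see
\eqref{E:shell}. Part (ii) shows that, up to absolute factors, $c(\ga,n)$ equals
\[
\begin{array}{ll}
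n^2\ga &\text{for }\ \ga\le e^{-n},\\[2pt]
n\ga\log(1/\ga) &\text{for }\ e^{-n}\le\ga\le1/2,\\[2pt]
n\log\left(1/(1-\ga)\right) &\text{for }\ 1/2\le\ga\le1-e^{-n},\\[2pt]
n^2(1-\ga)^{-2/n} &\text{for }\ \ga\ge1-e^{-n}.
\end{array}
\]
Thus the best lower constant is unbounded both as $\ga\to1$ and as $n\to\infty$.
The left hand side of \eqref{E:c-one} already exceeds the constant of \cite{MS}
for all $\ga$ and $n$. Since $j_\nu/\nu\to1$, the ratio of the two sides of
\eqref{E:c-one} tends to $1$ if we let first $\ga\to1$ and then $n\to\infty$.
We do not determine the exact value of $c(\ga,n)$ for a fixed $\ga$.

Part (i) comes from an isoperimetric inequality: among all obstacles of a given
capacity, the concentric ball raises the fundamental frequency of a ball the most.

\begin{theorem}\label{T:iso}
Let $0<\rho<1$, and let $F\subset\R^n$ be a compact set with
$\capa(F)\le\capa(\bB_\rho)$. Then
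$\la(B_1\setminus F)\le\la(B_1\setminus\bB_\rho)$.
\end{theorem}

We also obtain the optimal rate in the self-improvement of capacity density
discovered in \cite[Corollary 1.4]{MS}.

\begin{corollary}\label{C:self}
Let $F\subset\R^n$ be closed, and let $\capa(F\cap\bB_1)\ge\ga\capa(\bB_1)$ for
every unit ball. Then, with some $K=K(\ga,n)$,
\[
\capa(F\cap\bB_R)\ge(1-K/R)\capa(\bB_R)
\]
for every ball of radius $R\ge1$. The order $1/R$ cannot be improved.
\end{corollary}

For small $\ga$, estimates of the type \eqref{E:main} go back to Maz'ya; see
\cite[Chapters 10, 11]{Mazya}. After \cite{MS}, Bozzola and Brasco \cite{BB}
extended \eqref{E:main} to the $p$-Laplacian, $1\le p\le n$, using a relative
capacity. Their lower constant is linear in $\ga$, and they point out that neither their
constants nor those of \cite{MS} are sharp. In Section \ref{SS:p} we find the
best upper constant in their theorem for $1<p\le n$, and the true growth of the
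lower one as $\ga\to1$. Other capacitary radii are studied in \cite{BB2,Gallagher},
and a fractional version in \cite{BT}. A lower bound with volume in place of capacity is due
to Lieb \cite{Lieb}; see also \cite{FL,FLS,BBP} and Section \ref{SS:mes}.
When $F$ is itself a ball inside $B_1$, Theorem \ref{T:iso} is known: see Hersch
\cite{Hersch63} for the planar analogue, and \cite{HKK} for higher dimensions.

The proofs use several known ideas. For Theorem \ref{T:iso} we combine Hersch's
harmonic transplantation \cite{Hersch69} with a splitting of the eigenfunction of
the shell at its maximum, in the spirit of the ``effectless cut'' of
\cite{Hersch63}. For the lower bound we take the Kelvin extension from \cite{MS},
the averaging over translations from \cite{Lieb}, and the sharp trace inequality
from Escobar \cite{Escobar} and Beckner \cite{Beckner}. One of the examples in
Section \ref{S:examples} is the standard finely perforated domain of
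homogenization theory \cite{CM}. Another uses the smoothing effect of a lattice whose dual
has no short vectors, which is familiar from \cite{MR}.

\section{Preliminaries on capacity}\label{S:prelim}

The facts recalled here can be found in \cite[Chapter 2]{Mazya} and
\cite[Section 2]{MS}. All functions are real-valued, $\mes$ is the Lebesgue
measure, and $\om_n$ is the area of the unit sphere in $\R^n$.

The capacity of a compact set $F$ is the infimum of $\int|\nabla v|^2dx$ over
compactly supported Lipschitz functions with $v=1$ on $F$. By a cut-off, one may
also use Lipschitz functions with $v=O(|x|^{2-n})$ and
$\nabla v=O(|x|^{1-n})$ at infinity. We have
\begin{equation}\label{E:cap-ball}
\capa(\bB_r)=(n-2)\om_nr^{n-2}=n(n-2)r^{-2}\mes B_r.
\end{equation}
Let $\cE(x)=|x|^{2-n}/((n-2)\om_n)$. For every positive measure $\mu$ on $F$,
\begin{equation}\label{E:dual}
\capa(F)\ge\mu(F)\big/\sup_{\R^n}\,(\cE*\mu).
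\end{equation}
The isocapacitary inequality says that
\begin{equation}\label{E:isocap}
\frac{\capa(F)}{\capa(\bB_r)}\ge\left(\frac{\mes F}{\mes B_r}\right)^{(n-2)/n}.
\end{equation}

Call $F$ \textit{regular} if it is the closure of a bounded open set with smooth
boundary. Every compact set lies in regular sets of arbitrarily close capacity.
The equilibrium potential $P$ of a regular set $F$ is Lipschitz, equals $1$ on
$F$, is harmonic outside $F$ and vanishes at infinity. It satisfies $0\le P\le1$
and $\int|\nabla P|^2dx=\capa(F)$.

\begin{lemma}\label{L:transplant}
Let $F$ be regular, with $\capa(F)\le\capa(\bB_\rho)$. Let $P$ and $P_0$ be the
equilibrium potentials of $F$ and $\bB_\rho$. Then, for every $H\in\Lip([0,1])$
and every $t\in(0,1]$,
\begin{equation}\label{E:transplant}
\int|\nabla H(P)|^2dx\le\int|\nabla H(P_0)|^2dx,\qquad
\mes\{P\ge t\}\le\mes\{P_0\ge t\}.
\end{equation}
\end{lemma}

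\textbf{Proof.} Let $h$ be a bounded Borel function on $[0,1]$ with mean zero,
and let $K(t)=\int_0^th$. The function $K(P)$ vanishes on $F$ and at infinity, so
it is an admissible variation of $P$. Hence $\int h(P)|\nabla P|^2dx=0$.
It follows that for every bounded Borel $h$,
\begin{equation}\label{E:uniform}
\int h(P)|\nabla P|^2dx=\capa(F)\int_0^1h(t)\,dt.
\end{equation}
Taking $h=(H')^2$, for both $F$ and $\bB_\rho$, gives the first inequality.
The test function $\min\{P/t,1\}$ and \eqref{E:uniform} give
\[
\capa\{P\ge t\}\le t^{-1}\capa(F)\le t^{-1}\capa(\bB_\rho)=\capa\{P_0\ge t\}.
\]
Since $\{P_0\ge t\}$ is a ball, \eqref{E:isocap} gives the second inequality.
$\square$

\ms
In \eqref{E:la} we may use any compactly supported Lipschitz function $u$ which
vanishes outside $\Om$, because $(|u|-\eps)_+$ has compact support in $\Om$.
Suppose now that $w\not\equiv0$ is Lipschitz, vanishes outside $\Om$, and is periodic
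with respect to a lattice with fundamental cell $Q$. Testing with
$w(x)\eta(\eps x)$, where $\eta\in C_0^\infty(\R^n)$ and $\eps\to0$, we get
\begin{equation}\label{E:periodic}
\la(\Om)\le\int_Q|\nabla w|^2dx\Big/\int_Qw^2dx.
\end{equation}

\section{Lower bound}\label{S:lower}

In this section $B$ is the unit ball centered at $0$, $S=\pa B$, and $\sigma$ is
the normalized surface measure on $S$. We write $\|\cdot\|_s$ for the norm in
$L^s(S,\sigma)$. For $v\in\Lip(\bB)$ put
\[
D(v)=\frac1{\nu\om_n}\int_B|\nabla v|^2dx,\qquad E(v)=\|v\|_2^2+D(v).
\]
The form $E$ has two properties. The first is the sharp trace inequality of
Escobar \cite{Escobar} and Beckner \cite{Beckner}, which in this normalization reads
\begin{equation}\label{E:trace}
\|v\|_q^2\le E(v),\qquad q=\frac{2(n-1)}{n-2}.
\end{equation}
The second, used in \cite[Section 3]{MS}, is that for compact $F\subset\bB$,
\begin{equation}\label{E:kelvin}
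v|_F=1\quad\Longrightarrow\quad E(v)\ge\capa(F)/\capa(\bB).
\end{equation}
Indeed, extend $v$ to $|x|>1$ as $|x|^{2-n}v(x/|x|^2)$. By Green's formula and
inversion, the Dirichlet integral of the extension over $\R^n$ is
\[
2\int_B|\nabla v|^2dx+(n-2)\om_n\|v\|_2^2=\capa(\bB)E(v).
\]

\begin{lemma}\label{L:local}
Let $F\subset\bB$ be compact, with $\capa(F)\ge\ga\capa(\bB)$. If
$f\in\Lip(\bB)$ vanishes on $F$, then
\begin{equation}\label{E:steklov}
\int_B|\nabla f|^2dx\ge\tau\,\om_n\|f\|_2^2
\end{equation}
for $\tau=\tau_1$ and for $\tau=\tau_2$, where
\[
\tau_1=\nu\left[(1-\ga)^{-1/n}-1\right],\qquad
\tau_2=\frac{\nu\ga}{1+e^{-1}}\left(1-\ga^{1/(2n-2)}\right).
\]
\end{lemma}

\textbf{Proof.} We may assume that $f\ge0$ and $f\not\equiv0$. We have to show that
$\nu D(f)\ge\tau\|f\|_2^2$.

\ms\noindent
\textbf{A.} By \eqref{E:kelvin}, for every real $t$,
\[
\ga\le E(1-tf)=1-2t\|f\|_1+t^2E(f).
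\]
Minimizing in $t$ gives $\|f\|_1^2\le(1-\ga)E(f)$. Since
$\frac12=\frac1n+(1-\frac1n)\frac1q$, H\"older's inequality and \eqref{E:trace}
yield
\[
\|f\|_2^2\le\|f\|_1^{2/n}\|f\|_q^{2-2/n}\le(1-\ga)^{1/n}E(f).
\]
This is \eqref{E:steklov} with $\tau=\tau_1$.

\ms\noindent
\textbf{B.} Put $m=n-1$ and $\delta=\sqrt\ga$. Since $1-2/q=1/m$, H\"older's
inequality and \eqref{E:trace} show that
\begin{equation}\label{E:support}
\|w\|_2^2\le\sigma\{w\ne0\}^{1/m}E(w),\qquad w\in\Lip(\bB).
\end{equation}
Choose $t\ge0$ with $\sigma\{f<t\}\le\delta$ and $\sigma\{f>t\}\le1-\delta$.
Let $v=(t-f)_+$ and $g=(f-t)_+$, so that $D(f)=D(v)+D(g)$. We have $v=t$ on $F$.
Therefore \eqref{E:support} and \eqref{E:kelvin} give
\[
D(v)\ge(1-\delta^{1/m})E(v)\ge(1-\delta^{1/m})\ga t^2.
\]
Applying \eqref{E:support} to $g$, we get
\[
D(g)\ge\left[(1-\delta)^{-1/m}-1\right]\|g\|_2^2\ge\frac\delta m\|g\|_2^2.
\]
Now $\|f\|_2\le t+\|g\|_2$, so by the Cauchy--Schwarz inequality
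\[
\|f\|_2^2\le\left[\frac1{\ga(1-\delta^{1/m})}+\frac m\delta\right]D(f).
\]
The ratio of the second term in the brackets to the first is
\[
m\delta(1-\delta^{1/m})\le\delta\log(1/\delta)\le e^{-1}.
\]
This proves \eqref{E:steklov} with $\tau=\tau_2$. $\square$

\ms
To pass from a ball to the whole space, we average over all translations with a suitable
weight. This avoids the loss caused by the multiplicity of a covering.

\begin{proposition}\label{P:lower}
Suppose that $\capa(\bB_1\setminus\Om)\ge\ga\capa(\bB_1)$ for every unit ball. Then
\begin{equation}\label{E:lower}
\la(\Om)\ge\max\left\{\nu^2\left[(1-\ga)^{-2/n}-1\right],\
\frac{n(n-2)}{11}\,\ga\left(1-\ga^{2/n}\right)\right\}.
\end{equation}
\end{proposition}

\textbf{Proof.} Let $\tau$ be $\tau_1$ or $\tau_2$, and let
$\psi(y)=e^{\tau(|y|-1)}$. Take $u\in C_0^\infty(\Om)$ with $\int u^2dx=1$.
For each $x\in\R^n$, Lemma \ref{L:local} applies to $f(y)=\psi(y)u(x+y)$.
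Integrate \eqref{E:steklov} in $x$. The mixed term
$\psi\nabla\psi\cdot\nabla(u^2)(x+y)$ integrates to zero, and $|\nabla\psi|=\tau\psi$.
Thus
\[
\tau\om_n\le\left(\tau^2+\int|\nabla u|^2dx\right)\int_B\psi^2dy.
\]
On the other hand,
\[
\om_n=\int_B{\rm div}\Big(\psi^2\frac y{|y|}\Big)dy
=\int_B\Big(2\tau+\frac{n-1}{|y|}\Big)\psi^2dy\ge(2\tau+n-1)\int_B\psi^2dy.
\]
Hence $\la(\Om)\ge\tau(\tau+n-1)$. It remains to note that
\[
\tau_1(\tau_1+n-1)\ge\tau_1(\tau_1+2\nu)=\nu^2\left[(1-\ga)^{-2/n}-1\right]
\]
and
\[
(n-1)\tau_2\ge\frac{n(n-2)}{8(1+e^{-1})}\,\ga\left(1-\ga^{2/n}\right),
\qquad 8(1+e^{-1})<11.
\]
For the bound on $\tau_2$ we used the inequality $1-s^\theta\ge\theta(1-s)$, valid for
$s,\theta\in(0,1)$, with $s=\ga^{2/n}$ and $\theta=n/(4n-4)$. $\square$

\ms
For small $\ga$ a compactness argument gives the exact coefficient.

\begin{proposition}\label{P:small}
Fix $R>1$ and $\theta\in(0,1)$. There is $\ga_0=\ga_0(n,R,\theta)>0$ such that, for $\ga\le\ga_0$,
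the hypothesis of Proposition \ref{P:lower} implies
$\la(\Om)\ge\theta R^{-n}n(n-2)\ga$.
\end{proposition}

\textbf{Proof.} We claim that, for small $\ga$,
\begin{equation}\label{E:small}
\int_{B_R}|\nabla f|^2dx\ge\frac{\theta\ga\capa(\bB)}{\mes B_R}\int_{B_R}f^2dx
\end{equation}
whenever $f\in\Lip(\bB_R)$ vanishes on a compact set $F\subset\bB$ with
$\capa(F)\ge\ga\capa(\bB)$. The proposition follows by applying \eqref{E:small} to
$u(x+\cdot)$, integrating in $x$, and using \eqref{E:cap-ball}.

If the claim fails, there are counterexamples $f_k\ge0$, $F_k$, $\ga_k\to0$ with
$\int_{B_R}f_k^2dx=\mes B_R$. By the Poincar\'e inequality, $f_k\to1$ in
$L^2(B_R)$. Fix $t\in(\sqrt\theta,1)$ and put $v_k=(1-f_k/t)_+$. Then $v_k=1$ on
$F_k$ and $\mes\{v_k>0\}\to0$. The H\"older and Sobolev inequalities give
\[
\|v_k\|_{L^2(B_R)}\le K(n,R)\left(\mes\{v_k>0\}\right)^{1/n}\|v_k\|_{H^1(B_R)},
\]
so that $\|v_k\|_{L^2(B_R)}\le o(1)\|\nabla v_k\|_{L^2(B_R)}$.
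Take $\eta\in C_0^\infty(B_R)$ with $0\le\eta\le1$ and $\eta=1$ on $\bB$. Then
\[
\ga_k\capa(\bB)\le\int|\nabla(\eta v_k)|^2dx
\le\frac{1+o(1)}{t^2}\int_{B_R}|\nabla f_k|^2dx
\le(1+o(1))\frac\theta{t^2}\,\ga_k\capa(\bB).
\]
This is a contradiction. $\square$

\ms
If $r>r_{\Om,\ga}$, then $r^{-1}\Om$ satisfies the hypothesis of Proposition
\ref{P:lower}. Letting $r\downarrow r_{\Om,\ga}$, we see that both propositions
give lower bounds for $c(\ga,n)$. In particular,
\[
\Phi(\ga,n)\le(n-2)^2\left[(1-\ga)^{-2/n}-1\right]
+n(n-2)\ga\left(1-\ga^{2/n}\right)\le(4+11)\,c(\ga,n).
\]
We have proved the left inequalities in \eqref{E:c} and \eqref{E:c-one}, and also that
$\liminf_{\ga\to0}c(\ga,n)/\ga\ge n(n-2)$.

\section{Upper bound}\label{S:upper}

\subsection{}\label{SS:iso}
\textbf{Proof of Theorem \ref{T:iso}.}
The first eigenvalue of a spherical shell depends continuously on its two radii,
as a radial change of variables shows. Enlarging $\rho$ and $F$ slightly, we may
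therefore assume that $F$ is regular. Let $P$ and $P_0$ be as in Lemma
\ref{L:transplant}.

Let $\phi(|x|)$ be the first eigenfunction of $B_1\setminus\bB_\rho$, normalized by
$\phi\ge0$ and $\max\phi=1$, and extended by zero. By the differential equation,
$s^{n-1}\phi'(s)$ is strictly decreasing on $(\rho,1)$. So there is $s_0$ such
that $\phi$ increases on $[\rho,s_0]$ and decreases on $[s_0,1]$. Define
\[
f(x)=\phi\left(\min\{|x|,s_0\}\right),\qquad
g(x)=\phi\left(\max\{|x|,s_0\}\right).
\]
Then, almost everywhere in $\R^n$,
\begin{equation}\label{E:split}
|\nabla\phi|^2=|\nabla f|^2+|\nabla g|^2,\qquad \phi^2=g^2-(1-f^2).
\end{equation}
We can write $f=H(P_0)$, where $H:[0,1]\to[0,1]$ is Lipschitz and non-increasing,
$H=1$ near $0$, and $H(1)=0$. Our test function is
\[
u=\min\{H(P),\,g\}.
\]
It vanishes on $F$ and outside $B_1$. By \eqref{E:transplant} and \eqref{E:split},
\[
\int|\nabla u|^2dx\le\int|\nabla H(P)|^2dx+\int|\nabla g|^2dx
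\le\int|\nabla\phi|^2dx.
\]
The function $1-H^2$ is continuous, non-decreasing, and zero near $0$. Hence the
second inequality in \eqref{E:transplant} implies
\[
\int\left(1-H(P)^2\right)dx\le\int\left(1-H(P_0)^2\right)dx=\int(1-f^2)\,dx.
\]
Since $\min\{a,b\}\ge a+b-1$ for $a,b\in[0,1]$, we obtain
\[
\int u^2dx\ge\int g^2dx-\int\left(1-H(P)^2\right)dx\ge\int\phi^2dx.
\]
So the Rayleigh quotient of $u$ does not exceed that of $\phi$. $\square$

\subsection{}\label{SS:C}
\textbf{Proof of Theorem \ref{T:main}(i).}
Let $\rho=\ga^{1/(n-2)}$, and suppose that $F=\bB_r\setminus\Om$ is $\ga$-negligible.
Then $\capa(F)\le\capa(\bB_{\rho r})$. By Theorem \ref{T:iso} and scaling,
\[
\la(\Om)\le\la(B_r\setminus F)\le\la(B_1\setminus\bB_\rho)\,r^{-2}.
\]
Passing to the supremum over $r$ gives the upper bound in \eqref{E:main} with the
constant \eqref{E:C}.

Conversely, let $\Om=B_R\setminus\bB_\rho$ with $R>1$. The set
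$\bB_1\setminus\Om=\bB_\rho$ is $\ga$-negligible, so $r_{\Om,\ga}\ge1$. Hence
$C(\ga,n)\ge\la(B_R\setminus\bB_\rho)$, and we let $R\downarrow1$.

Finally, multiplication by $s^{(n-1)/2}$ turns the radial Laplacian into
$-d^2/ds^2+(\nu^2-\frac14)s^{-2}$ on $(\rho,1)$. Therefore
\begin{equation}\label{E:shell}
\nu^2-\tfrac14\le C(\ga,n)-\frac{\pi^2}{(1-\rho)^2}
\le\left(\nu^2-\tfrac14\right)\rho^{-2}.
\end{equation}
For $n=3$ both sides vanish, and $\rho=\ga$. $\square$

\subsection{}
\textbf{Proof of Corollary \ref{C:self}.}
We may assume that $\ga'=\capa(F\cap\bB_R)/\capa(\bB_R)<1$. Put
$\ga''=\max\{\ga',1/2\}$ and $\Om=\R^n\setminus F$, so that $r_{\Om,\ga''}\ge R$.
By Proposition \ref{P:lower}, $\la(\Om)\ge c_0$ with $c_0=c_0(\ga,n)>0$. By \eqref{E:shell},
\[
c_0R^2\le C(\ga'',n)\le K(n)(1-\ga'')^{-2}.
\]
Since $1-\ga'\le2(1-\ga'')$, the estimate follows.

For sharpness, take $F=\{x:\big||x|-R\big|\ge\delta\}$ with a small
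$\delta=\delta(\ga,n)$. By \eqref{E:isocap} the hypothesis holds for every
$R\ge1$, while $F\cap\bB_R=\bB_{R-\delta}$. $\square$

\section{Sharpness of the lower bound}\label{S:examples}

Three families of sets are needed, for different ranges of $\ga$. In this section $A$ and $A_0$
denote absolute constants, and $A$ may change from line to line. We write $\beta_d$
for the volume of the unit ball in $\R^d$, with $\beta_0=1$. By \eqref{E:isocap},
\begin{equation}\label{E:criterion}
\begin{gathered}
\text{if }\ \mes(B_r\setminus\Om)>\ga\mes B_r\ \text{ for all balls with }r>r_0,\\
\text{then }\ r_{\Om,\ga}\le r_0\ \text{ and }\ c(\ga,n)\le\la(\Om)\,r_0^2.
\end{gathered}
\end{equation}

\subsection{Balls and tubes}

A ball of radius $(1-\ga)^{1/n}$ satisfies \eqref{E:criterion} with $r_0=1$.
This proves the right inequality in \eqref{E:c-one}.

\begin{lemma}\label{L:tube}
For $d=1,\dots,n$ we have $c(\ga,n)\le\frac\pi2(n+1)\,d\,(1-\ga)^{-2/d}$.
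\end{lemma}

\textbf{Proof.} Let $\Om=(0,a)^d\times\R^{n-d}$, so that $\la(\Om)=d\pi^2a^{-2}$.
By the log-convexity of the Gamma function,
$\beta_{k-1}/\beta_k\le\sqrt{(k+1)/(2\pi)}$. So for every ball
\[
\frac{\mes(B_r\cap\Om)}{\mes B_r}\le\frac{a^d\beta_{n-d}}{r^d\beta_n}
\le\Big(\frac ar\Big)^d\Big(\frac{n+1}{2\pi}\Big)^{d/2}.
\]
Choose $a=(1-\ga)^{1/d}\sqrt{2\pi/(n+1)}$ and use \eqref{E:criterion} with
$r_0=1$. $\square$

\subsection{Small holes}

\begin{lemma}\label{L:fine}
If $\ga<2/n$, then $c(\ga,n)\le n(n-2)\ga/(1-n\ga/2)$.
\end{lemma}

\textbf{Proof.} Take any $V$ larger than the asserted bound. Equivalently,
\begin{equation}\label{E:V}
n(n-2)/V+n/2<1/\ga.
\end{equation}
For small $h>0$ define $a$ by $\capa(\bB_a)=Vh^n$, so that $a=o(h)$ as $h\to0$.
Let $\Om$ be the complement of the union of the balls $\bB_a(z)$, $z\in h\Z^n$.
Let $Q_z$ be the cube of side $h$ centered at $z$. Define a periodic function by
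\[
w(x)=\min\left\{1,\ \frac{(a^{2-n}-|x-z|^{2-n})_+}{a^{2-n}-(h/2)^{2-n}}\right\},
\qquad x\in Q_z.
\]
Then $\int_{Q_z}|\nabla w|^2dx=(V+o(1))h^n$ and $\int_{Q_z}w^2dx=(1+o(1))h^n$.
By \eqref{E:periodic}, $\la(\Om)\le V+o(1)$. It remains to show that
$r_{\Om,\ga}\le1$ for small $h$.

Let $B_r$ be any ball with $r\ge1$. The error terms below are uniform in $r$ and
in the center. For each $z$ with $Q_z\subset B_r$, spread the mass $h^n$
uniformly over $\pa B_a(z)$. The resulting measure $\mu$ lives on
$\bB_r\setminus\Om$ and has total mass $(1-o(1))\mes B_r$.

Consider $\cE*\mu$ at a point $y$ of one of these spheres, $\pa B_a(z)$.
That sphere contributes $h^n/\capa(\bB_a)=1/V$. A sphere with center $z'\ne z$
contributes $h^n\cE(y-z')$. The centers with $|z'-z|\le\sqrt h$ give $O(h)$ in
total. For the others,
$h^n\cE(y-z')\le(1+o(1))\int_{Q_{z'}}\cE(y-x)dx$. Since
$\int_{B_r}\cE(y-x)dx\le r^2/(2n-4)$, we find that
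\[
\cE*\mu\le(1+o(1))\,r^2\left(\frac1V+\frac1{2(n-2)}\right)
\]
on the support of $\mu$. By the maximum principle the same holds everywhere.
Now \eqref{E:dual}, \eqref{E:cap-ball} and \eqref{E:V} give, for small $h$,
\[
\frac{\capa(\bB_r\setminus\Om)}{\capa(\bB_r)}
\ge\frac{1-o(1)}{n(n-2)/V+n/2}>\ga.\qquad\square
\]

\subsection{Thick cylindrical holes}

In the intermediate range we remove a lattice of cylinders whose cross-sections have
dimension about $\log(1/\ga)$. We need an estimate for the mean value $b(|\xi|)$
of $e^{i\xi\cdot x}$ over the unit ball of $\R^n$. It is given by
\[
b(t)=\Gamma(m+1)(2/t)^mJ_m(t),\qquad m=n/2.
\]

\begin{lemma}\label{L:bessel}
For $1\le s\le n/2$ and $t>0$ we have $|b(t)|\le A\,(ns/t^2)^{s/2}$.
\end{lemma}

\textbf{Proof.} We use the following classical facts \cite{Watson}: $|J_m|\le1$;
$b(t)=\prod_k(1-t^2/j_{m,k}^2)$, where $j_{m,k}$ are the positive zeros of $J_m$;
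$j_{m,k}>m$; and $\sum_kj_{m,k}^{-2}=1/(4m+4)$.
For $t\le m$ they give $0\le b(t)\le e^{-t^2/(4m+4)}$, whence
\[
t^s|b(t)|\le\left(s(n+2)/e\right)^{s/2}\le(ns)^{s/2}.
\]
For $t\ge m$, Stirling's formula and the inequality $\log(e/2)>1/4$ give
\[
t^s|b(t)|\le\Gamma(m+1)(2/m)^mm^s\le A\,e^{-m/4}m^s\le A\,(ms)^{s/2}.
\]
In the last step we used $m^{s/2}e^{-m/4}\le(2s/e)^{s/2}$. $\square$

\begin{lemma}\label{L:thick}
Let $d$ be an integer with $1\le d\le n/6$, and let $12^{-d-1}<2\ga\le12^{-d}$.
Then $c(\ga,n)\le A\,nd\ga$.
\end{lemma}

\textbf{Proof.}
\textbf{A.} Recall that $2/\sqrt d\le\beta_d^{1/d}\le\sqrt{2\pi e/d}$, and put
$\ell=\sqrt d/6$. There is a lattice $\Lambda\subset\R^d$ of covolume $1$ such
that all non-zero vectors of $\Lambda$ and of the dual lattice $\Lambda^*$ have
length at least $\ell$. For $d=1$ take $\Z$.

For $d\ge2$ we use Siegel's mean value theorem \cite{Siegel}. It says that, for the
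invariant probability measure on lattices of covolume $1$, the mean number of
non-zero lattice points in a ball equals the volume of the ball. This measure is preserved by
$\Lambda\mapsto\Lambda^*$, and $\beta_d\ell^d\le(2\pi e/36)^{d/2}<1/2$.
So the mean total number of vectors of length in $(0,\ell)$ in the two lattices is
less than $1$, and some $\Lambda$ has none.

Define $a$ by $\beta_da^d=2\ga$. Then $\sqrt d/600\le a\le\ell/4$.
Let $G\subset\R^d$ be the union of the closed balls of radius $a$ centered at the
points of $\Lambda$. It has density $2\ga$. Put
\[
\Om=(\R^d\setminus G)\times\R^{n-d}.
\]

\noindent
\textbf{B.} For $y\in\R^d$ let
\[
v(y)=\min\left\{1,\ \frac{\left((a/|y|)^d-2^{-d}\right)_+}{1-2^{-d}}\right\},
\qquad w(y)=1-\sum_{z\in\Lambda}v(y-z).
\]
The summands are supported in non-overlapping balls of radius $2a$, whose union has
density $2^d\cdot2\ga\le1/2$. So $w=0$ on $G$, and the mean value of $w^2$ is at
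least $1/2$. The mean value of $|\nabla w|^2$ is
\[
\int_{\R^d}|\nabla v|^2dy\le4d^2a^{2d}\cdot d\beta_d\int_a^\infty s^{-d-3}ds
\le\frac{8d^2\ga}{a^2}.
\]
By \eqref{E:periodic}, $\la(\Om)\le16d^2\ga/a^2\le A\,d\ga$.

\ms\noindent
\textbf{C.} Expand the indicator function of $G$ as
$\sum_{\xi\in\Lambda^*}g_\xi e^{2\pi i\xi\cdot y}$. Here $g_0=2\ga$ and
$|g_\xi|\le2\ga$. The fraction $\mes(B_r(x)\setminus\Om)/\mes B_r$ is a continuous
$\Lambda$-periodic function of $(x_1,\dots,x_d)$, with Fourier coefficients
$g_\xi\,b(2\pi r|\xi|)$.

By comparing volumes, the number of $\xi\in\Lambda^*$ with $k\ell\le|\xi|<(k+1)\ell$
is at most $(2k+3)^d\le(5k)^d$, for $k\ge1$. Lemma \ref{L:bessel} with $s=3d$ gives
\[
\sum_{\xi\in\Lambda^*\setminus\{0\}}|b(2\pi r|\xi|)|
\le A\sum_{k\ge1}(5k)^d\Big(\frac{3n}{r^2k^2}\Big)^{3d/2}
\le2A\left[5\Big(\frac{3n}{r^2}\Big)^{3/2}\right]^d.
\]
This is at most $1/3$ when $r\ge A_0\sqrt n$, for a suitable $A_0$. For such $r$
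the fraction above is at least $4\ga/3$ at every $x$. So \eqref{E:criterion} holds
with $r_0=A_0\sqrt n$, and the lemma follows from step B. $\square$

\subsection{End of the proof of Theorem \ref{T:main}}

Lemma \ref{L:fine} gives $\limsup_{\ga\to0}c(\ga,n)/\ga\le n(n-2)$, which completes
part (iii). Only the right inequality in \eqref{E:c} is left. Note that
$n\le3(n-2)$.

Suppose first that $\ga\ge1/24$, and put $L=\log(1/(1-\ga))\ge1/24$. Apply Lemma
\ref{L:tube} with $d=\min\{n,\lceil L\rceil\}$. We get $c(\ga,n)\le AnL$ if
$L\le n$, and $c(\ga,n)\le An^2e^{2L/n}$ if $L>n$. In both cases
\[
c(\ga,n)\le An^2\left(e^{2L/n}-1\right)\le A\,\Phi(\ga,n).
\]

Now let $\ga<1/24$, and define the integer $d\ge1$ by $12^{-d-1}<2\ga\le12^{-d}$. Then
\[
\Phi(\ga,n)\ge(n-2)^2\ga\left(1-12^{-2d/n}\right)\ge A^{-1}n\ga\min\{d,n\}.
\]
If $d\le n/6$, apply Lemma \ref{L:thick}. If $d>n/6$, then
$n<6d\le12^d\le1/(2\ga)$, and Lemma \ref{L:fine} gives
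$c(\ga,n)\le2n^2\ga\le A\,\Phi(\ga,n)$. $\square$

\section{Further remarks}

\subsection{Volume in place of capacity}\label{SS:mes}

For $0<\al<1$, let $r^{\rm vol}_{\Om,\al}$ be the supremum of the radii of the balls with
$\mes(B_r\setminus\Om)\le\al\mes B_r$. Lieb \cite{Lieb} proved that
\[
\la(\Om)\ge j_\nu^2\left[(1-\al)^{-2/n}-1\right]
\left(r^{\rm vol}_{\Om,\al}\right)^{-2}.
\]
For $\al\le1/2$ this constant is of order $n\al$. As observed in \cite{MS},
\eqref{E:isocap} implies $r_{\Om,\ga}\le r^{\rm vol}_{\Om,\al}$ for
$\ga=\al^{(n-2)/n}$. For this $\ga$ we have
$1-\ga^{2/n}\ge\frac{n-2}n(1-\al^{2/n})$. So \eqref{E:lower} gives the following.

\begin{proposition}
For $0<\al<1$ and $n\ge3$,
\[
\la(\Om)\ge\frac{(n-2)^2}{11}\,\al\left(\al^{-2/n}-1\right)
\left(r^{\rm vol}_{\Om,\al}\right)^{-2}.
\]
\end{proposition}

The new constant is at least an absolute multiple of $n\al\log(1/\al)$.
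The proof of Lemma \ref{L:thick} estimates only volumes, so this order is optimal
for $12^{-n/6}\le2\al\le1/12$.

\subsection{Planar drums and the $p$-Laplacian}\label{SS:p}

Let $n\ge2$ and $1<p\le n$. Define $\la_p(\Om)$ by \eqref{E:la} with both exponents
equal to $p$. For compact $F\subset B_{2r}$, let $\capa_p(F;B_{2r})$ be the infimum of
$\int|\nabla v|^pdx$ over $v\in C_0^\infty(B_{2r})$ with $v\ge1$ on $F$.
Following \cite{BB}, let $R_{p,\ga}(\Om)$ be the supremum of the radii of the balls with
\begin{equation}\label{E:p-negl}
\capa_p(\bB_r\setminus\Om;B_{2r})\le\ga\capa_p(\bB_r;B_{2r}).
\end{equation}
The main theorem of \cite{BB} states that
\begin{equation}\label{E:BB}
\sigma_{n,p}\,\ga\,R_{p,\ga}(\Om)^{-p}\le\la_p(\Om)
\le C_{n,p,\ga}\,R_{p,\ga}(\Om)^{-p}
\end{equation}
with some positive constants.

\begin{theorem}\label{T:p}
Define $\rho\in(0,1)$ by $\capa_p(\bB_\rho;B_2)=\ga\capa_p(\bB_1;B_2)$.
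There is $c_{n,p}>0$ such that for every open set $\Om\subset\R^n$
\[
c_{n,p}\,\ga(1-\ga)^{-p/n}R_{p,\ga}(\Om)^{-p}\le\la_p(\Om)
\le\la_p(B_1\setminus\bB_\rho)\,R_{p,\ga}(\Om)^{-p}.
\]
The constant on the right is the best possible, and so is the power of $1-\ga$ on
the left.
\end{theorem}

For a planar drum, $n=p=2$, we have $\rho=2^{1-1/\ga}$.

\ms
\textbf{Proof.}
\textbf{A.} The upper bound is proved as in Section \ref{S:upper}, with $p$-th
powers in place of squares. We check the ingredients. Let $F\subset B_2$ be regular, with
$\capa_p(F;B_2)\le\capa_p(\bB_\rho;B_2)$. Let $P$ and $P_0$ be the $p$-capacitary
potentials of $F$ and $\bB_\rho$ in $B_2$, extended by zero. They are continuous and
belong to $W^{1,p}(\R^n)$. Testing the Euler equation with $K(P)$ as before gives
\[
\int h(P)|\nabla P|^pdx=\capa_p(F;B_2)\int_0^1h(t)\,dt.
\]
This yields the first inequality in \eqref{E:transplant}. It also yields
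\[
\capa_p(\{P\ge t\};B_2)\le t^{1-p}\capa_p(F;B_2)\le\capa_p(\{P_0\ge t\};B_2).
\]
Schwarz symmetrization does not increase $\capa_p(\,\cdot\,;B_2)$, so the second
inequality in \eqref{E:transplant} holds too.

The first eigenfunction $\phi$ of the shell is simple, hence radial. It has a single
maximum, since $s^{n-1}|\phi'|^{p-2}\phi'$ is strictly decreasing. The function
$\min\{H(P),g\}$ is continuous, belongs to $W^{1,p}$, and vanishes outside
$B_1\setminus F$, so it is admissible. The rest of Section \ref{SS:iso} applies
unchanged, and so does the sharpness argument of Section \ref{SS:C}.

\ms\noindent
\textbf{B.} In view of \eqref{E:BB}, it suffices to prove the lower bound for
$\ga$ close to $1$ and $\la_p(\Om)>0$. By scaling let $\la_p(\Om)=1$.
Below, $K$, $\kappa$ and $\kappa_0$ are positive constants depending only on $n$ and $p$; the first two
may change from line to line.

Take $u\in C_0^\infty(\Om)$, $u\not\equiv0$, with $\int|\nabla u|^pdx\le2\int|u|^pdx$, and a
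fixed non-zero $\eta\in C_0^\infty(B_1)$. Averaging over the translates of $\eta$, we
find a point $x_0$ such that a multiple $f\ge0$ of $|u\,\eta(\cdot-x_0)|$ satisfies
$\|f\|_{L^p}=1$ and $\|\nabla f\|_{L^p}\le K$. By the Gagliardo--Nirenberg
inequality, $\|f\|_{L^1}\ge\kappa$.

Given $s\ge3$, consider the balls with a fixed center at distance $s$ from $x_0$.
By Fubini's theorem, one of them has radius $r\in(s-1,s+1)$ and satisfies
$\int_{\pa B_r}f\ge\kappa$. The support of $f$ lies in $B_{2r}$.
Let $P$ be the $p$-capacitary potential of $\bB_r$ in $B_{2r}$. Then
$|r\nabla P|\le K$, and $|r\nabla P|=\kappa_0$ on the outer side of $\pa B_r$. Hence
\[
\int|r\nabla P|^{p-2}\,r\nabla P\cdot\nabla f\,dx
=\kappa_0^{p-1}\int_{\pa B_r}f\ge\kappa.
\]
For $|\xi|\le K$ and all $\zeta$, we have the elementary inequality
\[
|\xi-\zeta|^p\le|\xi|^p-p|\xi|^{p-2}\xi\cdot\zeta
+K\left(|\zeta|^p+|\zeta|^{\min\{p,2\}}\right).
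\]
Apply it with $\xi=r\nabla P$ and $\zeta=\eps\nabla f$, where $\eps=\eps(n,p)$ is
small. The function $P-\eps f/r$ equals $1$ on $\bB_r\setminus\Om$, so
\[
\capa_p(\bB_r\setminus\Om;B_{2r})\le\capa_p(\bB_r;B_{2r})-\kappa r^{-p}.
\]
Since $\capa_p(\bB_r;B_{2r})$ is a constant multiple of $r^{n-p}$, condition
\eqref{E:p-negl} holds as soon as $1-\ga\le\kappa r^{-n}$. As $s\ge3$ was
arbitrary, $R_{p,\ga}(\Om)\ge\kappa(1-\ga)^{-1/n}$ for $\ga$ close to $1$.
This is the required lower bound.

\ms\noindent
\textbf{C.} Let $\Om$ be a unit ball. For any ball with $r\ge2$, the set
$\bB_r\setminus\Om$ has measure at least $(1-r^{-n})\mes B_r$. By symmetrization,
its capacity in $B_{2r}$ is at least that of the concentric ball of radius
$r(1-r^{-n})^{1/n}$. The latter is at least $(1-Kr^{-n})\capa_p(\bB_r;B_{2r})$.
Thus $R_{p,\ga}(\Om)\le K(1-\ga)^{-1/n}$, and the power $-p/n$ cannot be improved.
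$\square$

\begin{thebibliography}{99}

\bibitem{Beckner} Beckner, W.,
\emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality},
Ann. of Math., \textbf{138} (1993), 213--242

\bibitem{BB} Bozzola, F., Brasco, L.,
\emph{Capacitary inradius and Poincar\'e--Sobolev inequalities}, arXiv:2405.19786

\bibitem{BB2} Bozzola, F., Brasco, L.,
\emph{Variations on the capacitary inradius}, arXiv:2503.07868

\bibitem{BT} Bozzola, F., Talluri, M.,
\emph{Maz'ya-type bounds for sharp constants in fractional Poincar\'e--Sobolev
inequalities}, arXiv:2508.15564

\bibitem{BBP} Brasco, L., Briani, L., Prinari, F.,
\emph{Extremals for sharp Poincar\'e--Sobolev inequalities: periodically perforated
sets and beyond}, arXiv:2511.20260

\bibitem{CM} Cioranescu, D., Murat, F.,
\emph{A strange term coming from nowhere}, In: Topics in the Mathematical Modelling
of Composite Materials, Birkh\"auser, Boston, 1997, 45--93

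\bibitem{Escobar} Escobar, J.F.,
\emph{Sharp constant in a Sobolev trace inequality},
Indiana Univ. Math. J., \textbf{37} (1988), 687--698

\bibitem{FLS} Frank, R.L., Laptev, A., Suragan, D.,
\emph{Eigenvalue lower bounds through a generalized inradius}, arXiv:2509.18878

\bibitem{FL} Frank, R.L., Larson, S.,
\emph{Two consequences of Davies's Hardy inequality}, arXiv:2011.11830

\bibitem{Gallagher} Gallagher, A.-K.,
\emph{Equivalence between validity of the $p$-Poincar\'e inequality and finiteness
of the strict $p$-capacitary inradius}, arXiv:2404.19207

\bibitem{HKK} Harrell, E.M., Kr\"oger, P., Kurata, K.,
\emph{On the placement of an obstacle or a well so as to optimize the fundamental
eigenvalue}, SIAM J. Math. Anal., \textbf{33} (2001), 240--259

\bibitem{Hersch63} Hersch, J.,
\emph{The method of interior parallels applied to polygonal or multiply connected
membranes}, Pacific J. Math., \textbf{13} (1963), 1229--1238

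\bibitem{Hersch69} Hersch, J.,
\emph{Transplantation harmonique, transplantation par modules, et th\'eor\`emes
isop\'erim\'etriques}, Comment. Math. Helv., \textbf{44} (1969), 354--366

\bibitem{Lieb} Lieb, E.H.,
\emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains},
Invent. Math., \textbf{74} (1983), 441--448

\bibitem{Mazya} Maz'ya, V.G.,
\emph{Sobolev spaces}, Springer-Verlag, Berlin, 1985

\bibitem{MS} Maz'ya, V., Shubin, M.,
\emph{Can one see the fundamental frequency of a drum?},
Lett. Math. Phys., \textbf{74} (2005), 135--151; arXiv:math/0506181

\bibitem{MR} Micciancio, D., Regev, O.,
\emph{Worst-case to average-case reductions based on Gaussian measures},
SIAM J. Comput., \textbf{37} (2007), 267--302

\bibitem{Siegel} Siegel, C.L.,
\emph{A mean value theorem in geometry of numbers},
Ann. of Math., \textbf{46} (1945), 340--347

\bibitem{Watson} Watson, G.N.,
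\emph{A treatise on the theory of Bessel functions}, 2nd ed.,
Cambridge University Press, 1944

\end{thebibliography}
\end{document}
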